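\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\gr}{\nabla}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}

\title[Fractional parabolic ACF monotonicity]{Fractional Parabolic Alt-Caffarelli-Friedman Monotonicity \\ as a Consequence of Hardy and Poincar\'e Inequalities}
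\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{DSVG25}, Davey and Smit Vega Garcia established an Alt-Caffarelli-Friedman monotonicity formula for the degenerate parabolic operator that extends the fractional heat operator.
Their argument passes to a high-dimensional limit in a family of nonhomogeneous elliptic formulas, which in turn depend on a bound for an optimal partition problem on the sphere.
Here, we give a short proof that takes place in the original dimension.
It combines a one-dimensional Hardy inequality, obtained by expanding a square, with the Gaussian Poincar\'e inequality.
No elliptic monotonicity formula, symmetrization, or eigenfunction is used.
The proof needs fewer hypotheses than the original, and a change of one parameter yields a strictly larger exponent.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to give an elementary proof of the degenerate parabolic Alt-Caffarelli-Friedman (ACF) monotonicity formula of Davey and Smit Vega Garcia \cite[Theorem 8.6]{DSVG25}.
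The underlying operator is $x_0^a \del_t + \di(x_0^a \gr)$, acting on functions of $(x_0, x, t)$ with $x_0 > 0$ and $x \in \R^d$.
When $a = 1 - 2s$ and $s \in (0,1)$, this operator gives a local description of $(-\del_t - \Delta)^s$.
The description is due to Nystr\"om-Sande \cite{NS16} and Stinga-Torrea \cite{ST17}, following the elliptic extension of Caffarelli-Silvestre \cite{CS07}.
The formula concerns two subsolutions whose product vanishes on the thin space $\{x_0 = 0\}$.
It asserts that the product of their Gaussian-weighted Dirichlet energies up to time $t$, divided by $t^s$, is non-decreasing.

The first formula of this kind was found by Alt, Caffarelli, and Friedman \cite{ACF84} for two-phase elliptic free boundary problems, and it rests on the eigenvalue inequality of Friedland and Hayman \cite{FH76}.
Caffarelli \cite{Caf93} proved the analogue for the heat equation; see also \cite{CK98}.
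There, an energy estimate reduces monotonicity to a lower bound for the sum of two Gaussian Rayleigh quotients.
The sharp bound for functions with disjoint supports follows from symmetrization and a one-dimensional inequality of Beckner, Kenig, and Pipher; accounts appear in \cite[Chapter 12]{CS05} and \cite{BJ21}.

In the fractional setting only the traces have disjoint supports, so these classical inequalities do not apply.
Terracini, Verzini, and Zilio \cite{TVZ14}, \cite{TVZ16} proved ACF formulas for the elliptic extension problem.
Their exponent is the value of an optimal partition problem on the sphere, which they showed to be positive by compactness.
An explicit lower bound can be obtained by symmetrizing to two complementary caps and comparing the smaller one with a hemisphere; see Terracini, Tortone, and Vita \cite{TTV18}.
A different fractional ACF-type formula is studied in \cite{FGM25}.

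The closest work to ours is \cite{DSVG25}, which treats three parabolic formulas by the high-dimensional limiting technique of \cite{Dav18}.
Two of them, of Almgren and Weiss type, have precedents in \cite{ST17} and \cite{BDGP21}, and we do not revisit them.
The ACF formula is the one that the authors single out as new.
To prove it, they lift the subsolutions to $\R^{dn+1}_+$ and show that the lifts are subsolutions of nonhomogeneous elliptic equations.
They then prove an elliptic ACF formula with error terms, quoting the explicit partition bound, and show that the errors vanish locally uniformly as $n \to \infty$.

We now outline our argument.
Its frame is that of Caffarelli: testing against the heat kernel gives an energy estimate, Lemma \ref{L:energy}, and it remains to bound the sum of two Gaussian Rayleigh quotients from below by $s$.
Our contribution is a direct proof of that bound, Proposition \ref{P:twophase}.
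We average each function in the direction normal to the thin space.
If both Rayleigh quotients are small, then the Poincar\'e inequality places each average close to a constant, so the two averages are nearly parallel in $L^2$.
On the other hand, a Hardy inequality places each average close to the corresponding trace, so the two averages are nearly orthogonal.
Comparing these two statements produces exactly the constant $s$.
The Hardy inequality is proved by the classical device of expanding a square; a Gaussian Hardy inequality for the same extension problem, with a point singularity, appears in \cite[Proposition 3.1]{FPS22}.
The resulting monotonicity formula, Theorem \ref{T:ACF}, contains \cite[Theorem 8.6]{DSVG25}.

\subsection*{Organization of the article}

Section \ref{S:operators} fixes notation and introduces the self-similar variables.
Section \ref{S:gaussian} contains the inequalities for functions of the space variables: the Hardy inequality is in Subsection \ref{SS:hardy}, and the two-phase inequality is in Subsection \ref{SS:twophase}.
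In Section \ref{S:ACF}, we prove the energy estimate and then the monotonicity formula.

\section{Degenerate Operators and Gaussian Measures}
\label{S:operators}

Throughout, $d \in \N$ and $a \in (-1,1)$ are fixed, and
\[
s = \frac{1-a}{2} \in (0,1).
\]
Points of the half-space $\R^{d+1}_+ = (0,\infty) \times \R^d$ are written as $X = (x_0, x)$ or $Y = (y_0, y)$, and $\gr$ is the gradient in all $d+1$ space variables.
The heat kernel of the degenerate operator is
\[
\cG(X,t) = \frac{(4\pi)^{-\frac d2}}{2^a\, \Gamma\left(\frac{1+a}{2}\right)} \, t^{-\frac{d+1+a}{2}} \exp\left(-\frac{|X|^2}{4t}\right),
\]
which we regard as a smooth function on $\R^{d+1} \times (0,\infty)$.

\begin{defn}[Gaussian functionals]
For $U = U(X,t)$ with weak first order derivatives in $\R^{d+1}_+ \times (0,T)$, set
\begin{align*}
\cH(t;U) &= \int_{\R^{d+1}_+} U^2 \, x_0^a \, \cG \, dX, &
\cD(t;U) &= \int_{\R^{d+1}_+} |\gr U|^2 \, x_0^a \, \cG \, dX, \\
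\cT(t;U) &= \int_{\R^{d+1}_+} |\del_t U|^2 \, x_0^a \, \cG \, dX, &
\cE(t;U) &= \int_0^t \cD(\tau;U) \, d\tau.
\end{align*}
As in \cite{DSVG25}, $U$ is said to have \textbf{moderate $a$-growth at infinity} if $\cH, \cD, \cT \in L^1((0,t))$ for all $t \in (0,T)$.
\end{defn}

Let $\gamma$ be the standard Gaussian measure on $\R^d$, and let $\nu$ be the probability measure on $(0,\infty)$ whose density is proportional to $r^a e^{-r^2/2}$.
An integration by parts gives
\begin{equation}
\label{moment}
\int r^2 \, d\nu = 1 + a = 2(1-s).
\end{equation}
For every $t > 0$, the substitution $X = \sqrt{2t}\, Y$ turns $x_0^a \, \cG(X,t) \, dX$ into the product measure $d\mu(Y) = d\nu(y_0) \, d\gamma(y)$.
Thus, the function $V(Y,t) = U(\sqrt{2t}\, Y, t)$ satisfies
\begin{equation}
\label{selfsimilar}
\cH(t;U) = \int V^2 \, d\mu, \qquad
2t \, \cD(t;U) = \int |\gr V|^2 \, d\mu, \qquad
\del_t V = \del_t U + \frac{X}{2t} \cdot \gr U.
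\end{equation}

For a probability measure $m$, we write $\Var_m(h) = \int h^2 \, dm - \left(\int h \, dm\right)^2$.
The \textbf{Gaussian Poincar\'e inequality} \cite[Section 4.1]{BGL14} states that if $h$ and its weak gradient belong to $L^2(\gamma)$, then
\begin{equation}
\label{poincare}
\Var_\gamma(h) \le \int |\gr h|^2 \, d\gamma.
\end{equation}
We also use the standard slicing property of Sobolev functions: a continuous, weakly differentiable function is weakly differentiable on almost every coordinate slice, and its derivatives there are the restrictions of the original ones.
In particular, it is locally absolutely continuous on almost every coordinate line.

\section{Gaussian Inequalities}
\label{S:gaussian}

In this section, we work with functions that do not depend on time and need not satisfy any equation.
One constant appears in both subsections, through the two expressions
\begin{equation}
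\label{kappa}
\kappa := s + \frac{s^2}{2(1-s)} = \frac12 \left(\frac1\sigma - \sigma\right), \qquad \text{where } \sigma := 1-s.
\end{equation}

\subsection{A Hardy inequality in the normal direction}
\label{SS:hardy}

Our first estimate controls the distance from the mean of a function to its boundary value.

\begin{lem}[Hardy inequality]
\label{L:hardy}
Let $w$ be continuous on $[0,\infty)$ and locally absolutely continuous on $(0,\infty)$, with $w, w' \in L^2(\nu)$.
Then
\[
\int |w'|^2 \, d\nu \ge s \Var_\nu(w) + \kappa \left(\int w \, d\nu - w(0)\right)^2.
\]
\end{lem}

\begin{proof}
Set $v = w - w(0)$ and $\omega(r) = r^a e^{-r^2/2}$.
Since $(\omega/r)' = -(1 + 2s r^{-2}) \, \omega$, we have
\begin{equation}
\label{square}
0 \le \left(v' - \frac{s v}{r}\right)^2 \omega
= \left(|v'|^2 - s v^2 - s^2 \frac{v^2}{r^2}\right) \omega - s \left(\frac{v^2 \omega}{r}\right)'.
\end{equation}
Integrate over $(\eps, R)$.
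The boundary term at $R$ is non-positive and may be dropped.
By the Cauchy-Schwarz inequality, the one at $\eps$ is at most
\[
s \, \eps^{a-1} v(\eps)^2 \le \frac{s}{1-a} \int_0^\eps |v'|^2 r^a \, dr,
\]
which tends to $0$ with $\eps$.
Letting $\eps \to 0^+$ and $R \to \infty$ shows that
\[
\int |v'|^2 \, d\nu \ge s \int v^2 \, d\nu + s^2 \int \frac{v^2}{r^2} \, d\nu.
\]
With $\bar v = \int v \, d\nu$, we have $\int v^2 \, d\nu = \Var_\nu(w) + \bar v^2$, while the Cauchy-Schwarz inequality and \eqref{moment} give $\bar v^2 \le 2(1-s) \int v^2 r^{-2} \, d\nu$.
The claim follows from the first expression in \eqref{kappa}.
\end{proof}

\subsection{A two-phase inequality in the half-space}
\label{SS:twophase}

The next result takes the place of the Friedland-Hayman inequality.

\begin{prop}[Two-phase inequality]
\label{P:twophase}
For $i = 1,2$, let $V_i \not\equiv 0$ be continuous on $\overline{\R^{d+1}_+}$ and weakly differentiable in $\R^{d+1}_+$, with $V_i, |\gr V_i| \in L^2(\mu)$.
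If $V_1 V_2 = 0$ on $\{y_0 = 0\}$, then
\[
\frac{\int |\gr V_1|^2 \, d\mu}{\int V_1^2 \, d\mu} + \frac{\int |\gr V_2|^2 \, d\mu}{\int V_2^2 \, d\mu} \ge s.
\]
\end{prop}

\begin{proof}
Call the two quotients $\lambda_1$ and $\lambda_2$.
We may assume that both are less than $s$.
Write $\|\cdot\|$ for the norm of $L^2(\gamma)$, and introduce the averages and traces
\[
f_i(y) = \int V_i(y_0, y) \, d\nu(y_0), \qquad m_i = \int f_i \, d\gamma, \qquad g_i(y) = V_i(0,y).
\]
Applying Lemma \ref{L:hardy} to $V_i(\cdot, y)$ for a.e.\ $y$ and integrating in $y$ gives
\[
\int |\del_{y_0} V_i|^2 \, d\mu \ge s \left(\int V_i^2 \, d\mu - \|f_i\|^2\right) + \kappa \|f_i - g_i\|^2.
\]
Applying \eqref{poincare} to $V_i(y_0, \cdot)$ for a.e.\ $y_0$, followed by Jensen's inequality, gives
\[
\int |\gr_y V_i|^2 \, d\mu \ge \int \Var_\gamma\big(V_i(y_0,\cdot)\big) \, d\nu(y_0) \ge \Var_\gamma(f_i) = \|f_i\|^2 - m_i^2.
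\]
Adding these estimates, we get
\[
(\lambda_i - s) \int V_i^2 \, d\mu \ge (1-s) \|f_i\|^2 - m_i^2 + \kappa \|f_i - g_i\|^2.
\]
The left-hand side is negative, so $f_i \ne 0$, and we may multiply $V_i$ by a constant to arrange that $\|f_i\| = 1$.
Then $\int V_i^2 \, d\mu \ge 1$ by Jensen's inequality, so the left-hand side is at most $\lambda_i - s$.
Therefore,
\begin{equation}
\label{onephase}
\lambda_i \ge 1 - m_i^2 + \kappa \|f_i - g_i\|^2.
\end{equation}

We now estimate $\rho := \int |f_1 f_2| \, d\gamma$ from both sides.
By the Cauchy-Schwarz inequality,
\[
(m_1^2 + m_2^2)^2 = \left(\int (m_1 f_1 + m_2 f_2) \, d\gamma\right)^2
\le m_1^2 + m_2^2 + 2 |m_1 m_2| \rho
\le (m_1^2 + m_2^2)(1 + \rho),
\]
so that
\begin{equation}
\label{parallel}
m_1^2 + m_2^2 \le 1 + \rho.
\end{equation}
At a point where $g_1 = 0$, Young's inequality and the second expression in \eqref{kappa} show that
\[
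|f_1 f_2| \le \frac{1}{2\sigma} f_1^2 + \frac{\sigma}{2} f_2^2 = \frac{\sigma}{2} (f_1^2 + f_2^2) + \kappa (f_1 - g_1)^2.
\]
At every other point $g_2 = 0$, and the same bound holds with the indices exchanged.
Integrating, we find that
\begin{equation}
\label{orthogonal}
\rho \le \sigma + \kappa \|f_1 - g_1\|^2 + \kappa \|f_2 - g_2\|^2.
\end{equation}
Summing \eqref{onephase} over $i$ and using \eqref{parallel} and \eqref{orthogonal}, we conclude that
\[
\lambda_1 + \lambda_2 \ge 2 - (1 + \rho) + (\rho - \sigma) = 1 - \sigma = s. \qedhere
\]
\end{proof}

\section{Alt-Caffarelli-Friedman Frequency Functions}
\label{S:ACF}

\subsection{An energy estimate for subsolutions}

We use the notion of subsolution from \cite{DSVG25}, which is modeled on the elliptic one in \cite{TVZ14}, \cite{TVZ16}.

\begin{defn}[Subsolution class]
\label{D:class}
A function $U$ belongs to the class $\mathfrak{S}\big(\R^{d+1}_+ \times (0,T)\big)$ if
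\begin{itemize}
\item $U$ is continuous on $\overline{\R^{d+1}_+} \times (0,T)$,
\item $U$ has moderate $a$-growth at infinity,
\item for every non-negative $\Upsilon \in C_0^\infty\big(\R^{d+1} \times (0,T)\big)$,
\begin{equation}
\label{subsolution}
\int_0^T \int_{\R^{d+1}_+} \big[\gr U \cdot \gr (U \Upsilon) - \del_t U \, (U \Upsilon)\big] \, x_0^a \, dX \, dt \le 0.
\end{equation}
\end{itemize}
\end{defn}

\begin{lem}[Energy estimate]
\label{L:energy}
If $U \in \mathfrak{S}\big(\R^{d+1}_+ \times (0,T)\big)$, then $2 \cE(t;U) \le \cH(t;U)$ for a.e.\ $t \in (0,T)$.
\end{lem}

\begin{proof}
Let $\eta \in C_0^\infty((0,T))$ be non-negative.
Choose $\zeta \in C_0^\infty(\R^{d+1})$ with $0 \le \zeta \le 1$ and $\zeta(0) = 1$, and set $\zeta_R(Y) = \zeta(Y/R)$.
We apply \eqref{subsolution} with
\[
\Upsilon(X,t) = \eta(t) \, \zeta_R\big(X/\sqrt{2t}\big) \, \cG(X,t).
\]
Since $\gr \cG = -\frac{X}{2t} \cG$, the change of variables in \eqref{selfsimilar} gives
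\[
\int_0^T \eta \int \left[\frac{\zeta_R |\gr V|^2 + V \, \gr V \cdot \gr \zeta_R}{2t} - \zeta_R V \, \del_t V\right] d\mu \, dt \le 0.
\]
By the growth assumption, $V$, $\gr V$, and $\del_t V$ are square integrable with respect to $d\mu \, dt$ on the support of $\eta \zeta_R$.
As neither $\mu$ nor $\zeta_R$ depends on $t$, an integration by parts in $t$ replaces $-\eta \zeta_R V \del_t V$ with $\frac12 \eta' \zeta_R V^2$.
Now let $R \to \infty$.
Since $\zeta_R \to 1$ pointwise and $|\gr \zeta_R| \le C/R$, the dominated convergence theorem shows that
\[
0 \ge \int_0^T \left(\eta \cD + \tfrac12 \eta' \cH\right) dt = \frac12 \int_0^T \eta' \, (\cH - 2\cE) \, dt.
\]
Thus $\cH - 2\cE$ has a non-negative distributional derivative, so it is non-decreasing off a null set.
For $\tau < t$ outside this set,
\[
\cH(t) - 2\cE(t) \ge \cH(\tau) - 2\cE(\tau) \ge -2\cE(\tau),
\]
and the right-hand side tends to $0$ as $\tau \to 0^+$.
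\end{proof}

\subsection{Monotonicity in the parabolic setting}

We can now state and prove the main theorem.

\begin{thm}[Parabolic ACF Monotonicity, cf. Theorem 8.6 in \cite{DSVG25}]
\label{T:ACF}
Suppose that $U_1, U_2 \in \mathfrak{S}\big(\R^{d+1}_+ \times (0,T)\big)$ satisfy $U_1 U_2 = 0$ on $\{x_0 = 0\} \times \R^d \times (0,T)$.
Then
\[
\Phi(t) = \frac{1}{t^{\frac{1-a}{2}}} \prod_{i=1}^2 \int_0^t \int_{\R^{d+1}_+} |\gr U_i(X,\tau)|^2 \, x_0^a \, \cG(X,\tau) \, dX \, d\tau
\]
is finite and non-decreasing on $(0,T)$.
\end{thm}

\begin{rem}
The functions in \cite[Theorem 8.6]{DSVG25} are continuous, have moderate $a$-growth at infinity, and satisfy \eqref{subsolution} for a larger family of test functions, so they belong to $\mathfrak{S}$.
The remaining assumptions of that theorem are not needed here.
These are the conditions $U_i \ge 0$ and $U_i(0,0) = 0$, continuity at $t = 0$ and $t = T$, local bounds on $\cD$ and $\cT$, and an integrability condition involving second derivatives of $U_i$.
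\end{rem}

\begin{proof}[Proof of Theorem \ref{T:ACF}]
Write $\cH_i$, $\cD_i$, $\cE_i$ for the functionals of $U_i$.
Since $\cD_i \in L^1((0,t))$ for all $t < T$, the function $\Phi = t^{-s} \cE_1 \cE_2$ is finite and locally absolutely continuous, and for a.e.\ $t$,
\[
t^{s+1} \Phi'(t) = t \cD_1 \cE_2 + t \cD_2 \cE_1 - s \, \cE_1 \cE_2.
\]
It suffices to show that the right-hand side is non-negative a.e.
This is clear where $\cE_1 \cE_2 = 0$.
At almost every other $t$, Lemma \ref{L:energy} gives $\cH_i \ge 2\cE_i > 0$, and the functions $V_i(Y) = U_i(\sqrt{2t}\,Y, t)$ satisfy the hypotheses of Proposition \ref{P:twophase}.
By \eqref{selfsimilar} and that proposition,
\[
\frac{t \cD_1}{\cE_1} + \frac{t \cD_2}{\cE_2}
\ge \frac{2t \cD_1}{\cH_1} + \frac{2t \cD_2}{\cH_2}
= \sum_{i=1}^2 \frac{\int |\gr V_i|^2 \, d\mu}{\int V_i^2 \, d\mu}
\ge s.
\]
Multiplying by $\cE_1 \cE_2$ completes the proof.
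\end{proof}

\begin{rem}[A larger exponent]
Let $\beta = \min\{1, 2s\}$.
Expanding $(v' - \beta v/r)^2$ in \eqref{square} leads to
\[
\int |v'|^2 \, d\nu \ge \beta \int v^2 \, d\nu + \beta(2s - \beta) \int \frac{v^2}{r^2} \, d\nu,
\]
so Lemma \ref{L:hardy} holds with $\beta$ and $\kappa_* = \frac{\beta(2-\beta)}{2(1-s)}$ in place of $s$ and $\kappa$.
Let $\sigma_* = \sqrt{1 + \kappa_*^2} - \kappa_*$, so that $\kappa_* = \frac12(\sigma_*^{-1} - \sigma_*)$.
With $\beta, \kappa_*, \sigma_*$ in place of $s, \kappa, \sigma$, the proof of Proposition \ref{P:twophase} gives $\lambda_1 + \lambda_2 \ge \min\{\beta, \Lambda_s\}$, where
\[
\Lambda_s := 1 - \sigma_* = 1 + \kappa_* - \sqrt{1 + \kappa_*^2}.
\]
Here $\Lambda_s < \min\{1, \kappa_*\} = \beta$, and $\Lambda_s > s$ because $\kappa_* > \kappa$.
Hence Theorem \ref{T:ACF} remains true with the exponent $\frac{1-a}{2}$ increased to $\Lambda_s$.
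For example, when $a = 0$, the exponent $\frac12$ becomes $2 - \sqrt 2$.
We do not claim that $\Lambda_s$ is optimal.
The pair $V_1 = 1$, $V_2 = y_0^{2s}$ shows that the constant in Proposition \ref{P:twophase} cannot exceed $2s$, and $\Lambda_s/(2s) \to 1$ as $s \to 0^+$.
\end{rem}

\end{document}
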